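\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{cor}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\La}{\Lambda}
\newcommand{\les}{\lessapprox}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof:} }
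\allowdisplaybreaks

\title{Finite-Time Blow-Up for Defocusing Nonlinear Schr\"odinger Equations on an Interval with Nonhomogeneous Boundary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The defocusing equation $iu_t+u_{xx}=|u|^{p-2}u$ is considered on a bounded interval, with Dirichlet data in the space $H^{(s+1)/2}$ that corresponds to solutions in $H^s$. Bona, Sun and Zhang proved global well-posedness for $s=1$. It is shown here that global well-posedness is false at low regularity for every $p>4$. There are an $s>0$, initial data in $H^1$ and arbitrarily small boundary data in $H^{(s+1)/2}$ for which the $L^2$ norm of the solution tends to infinity in finite time. For the mass-subcritical powers $4<p<6$, and for the quintic equation, this happens strictly above the scaling regularity. In the construction, wave packets of tiny mass and very high frequency keep a large solution in resonance with a weak, slowly varying boundary signal.
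\end{abstract}

\section{Introduction}

The subject of this paper is the initial-boundary-value problem (IBVP)
\begin{equation}\label{ibvp}
\left\{\begin{array}{l}
iu_t+u_{xx}+\lambda|u|^{p-2}u=0,\qquad x\in(0,L),\ t>0,\\[4pt]
u(x,0)=\phi(x),\qquad u(0,t)=h_1(t),\qquad u(L,t)=h_2(t),
\end{array}\right.
\end{equation}
in the defocusing case $\lambda<0$. It describes a nonlinear dispersive medium of finite extent, such as a wave tank or an optical cavity, that is driven through its ends.

Bona, Sun and Zhang \cite{BSZ} set out to give such problems a theory as complete as that of the pure initial-value problem. They identified $H^{(s+1)/2}$ as the class of boundary data belonging to solutions in $H^s(0,L)$, and they obtained global solutions for $s\ge1$. Without boundary forcing, conservation of mass carries the global theory far below $H^1$. With forcing, the mass changes at a rate that involves the unknown trace $u_x(0,t)$. The question is then whether the mass can be bounded in terms of the data at low regularity. The answer is negative for every power above the cubic one.

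\begin{theorem}\label{main}
Let $p>4$, $\lambda<0$ and $L>0$. There is an $s_0=s_0(p)>0$ with the following property. For every $\epsilon>0$ there are $T\in(0,\epsilon)$, $\phi\in H^1(0,L)$ and boundary data $h_1$, $h_2\equiv0$, compatible with $\phi$, such that
\begin{itemize}
\item[(i)] $\|h_1\|_{H^{(s_0+1)/2}(\R^+)}<\epsilon$, and $h_1\in H^1(0,T')$ for every $T'<T$;
\item[(ii)] the unique solution $u\in C([0,T);H^1(0,L))$ of \eqref{ibvp} satisfies, for some $c>0$,
\[
\|u(\cdot,t)\|_{L^2(0,L)}\ge c\,e^{c/(T-t)},\qquad 0\le t<T.
\]
\end{itemize}
\end{theorem}

Before time $T$, this solution is the ordinary finite-energy solution. The next statement therefore holds for any notion of low-regularity solution that includes finite-energy solutions.

\begin{cor}
Let $p>4$, $\lambda<0$ and $0\le s\le s_0(p)$. The IBVP \eqref{ibvp} is not globally well-posed in $H^s(0,L)$ with boundary data in $H^{(s+1)/2}_{loc}(\R^+)$.
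\end{cor}

The scaling index is $s_c=\frac12-\frac2{p-2}$, so $s_0>s_c$ whenever $4<p\le6$. The known blow-up solutions of the defocusing equation on $\R^d$ \cite{MRRS,BCGS} require an energy-supercritical power and $d\ge3$. Here the equation is one-dimensional and may be mass-subcritical.

The value of $s_0$ is small and is not computed. No claim is made about $p\le4$, the focusing sign, or the half-line.

Section 2 reviews earlier work and describes the mechanism. Section 3 introduces an averaged equation and finds its steady states. In Section 4, slowly varying approximate solutions of that equation are built, along which the mass doubles. Section 5 converts them into an exact solution of \eqref{ibvp}. Two technical lemmas are proved in the Appendices.

\section{Overview}

The first result recalled concerns the problem without boundary forcing.

\medskip
\noindent{\bf Theorem A} {\it Let $\lambda<0$. On $\R$, the equation in \eqref{ibvp} is globally well-posed in $L^2$ for $2<p<6$ \cite{Tsu} and for $p=6$ \cite{Dod}. On the circle, it is globally well-posed in $L^2$ for $p=4$ \cite{Bou}, and in $H^s$ for every $s>0$ when $p=6$ \cite{Quintic}.}

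\medskip
The last assertion was preceded by the partial results \cite{SY,Dod2}. Odd reflection transfers the periodic results to \eqref{ibvp} with $h_1=h_2=0$ and small $s$.

For nonzero Dirichlet data, global solutions of finite energy were found by Carroll and Bu \cite{CB} and by Strauss and Bu \cite{SB}. The low-regularity local theory is due to Holmer \cite{Hol} on the half-line and to Bona, Sun and Zhang \cite{BSZ} on the interval. The global result closest to this paper is the following.

\medskip
\noindent{\bf Theorem B} \cite{BSZ} {\it Let $\lambda<0$ and $p\ge3$. The IBVP \eqref{ibvp} is globally well-posed in $H^1(0,L)$ for compatible data with $h_1,h_2\in H^1_{loc}(\R^+)$.}

\medskip
Below $H^1$, Fan, Li and Liu \cite{FLL} recently obtained global solutions on the half-line for $p\le3$. Theorem \ref{main} shows that the range of Theorem B cannot be enlarged to that of Theorem A.

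By scaling, assume from now on that $L=\pi$ and $\lambda=-1$, and write $h=h_1$. The following description is only a guide to the proof. The mass obeys
\[
\frac{d}{dt}\|u\|_{L^2}^2=2\im\big(\bar h\,u_x(0,t)\big).
\]
Suppose that a large mass $M$ is stored in standing waves of very high wave number. The nonlinear frequency is then $\La=M^{(p-2)/2}$. Five waves in a suitable resonance force a field of size $\sqrt M$, wave number $\sqrt\La$ and temporal frequency zero. Its slope at the wall is of order $\sqrt{M\La}$. A slow boundary signal of size $\tau^{-1}\sqrt{M/\La}$ can therefore double the mass in time $\tau$. This signal is small for large $M$ when $p>4$.

The difficulty is that the resonance is lost once the mass changes slightly. To retain it, large amounts of mass must be moved between the standing waves, and doing this through the boundary is too costly. It is done instead by a packet of mass about $M/\La$ and of still higher wave number. The packet is trapped in the beat pattern of the standing waves and is accelerated with it. If its mass is chosen correctly, its recoil cancels the nonlinear detuning of the transfer. The same packets move the mass to higher wave numbers after each doubling, so that the process can be repeated.

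Several ingredients have antecedents. Trapping in an accelerating beat wave is the principle of the tapered free-electron laser \cite{KMR}; compare the autoresonance of \cite{FS}. Designed sets of resonant frequencies are used in \cite{CKSTT}. Forces generated by fast oscillations are used in control theory \cite{Sar}, as are boundary data obtained from solutions on a larger domain \cite{RZ}. Solving backward from the blow-up time follows Merle \cite{Mer}.

\medskip
\noindent{\bf Notation.} Put $G(z)=\frac2p|z|^p$ and $F=\partial_{\bar z}G=|z|^{p-2}z$, and write $F'(U)Y=F_z(U)Y+F_{\bar z}(U)\bar Y$. Let $g(\sigma)=c_p\sigma^{p/2}$ be the mean of $G$ over a complex Gaussian of variance $\sigma$. Since $p>4$, the derivatives $g',g'',g'''$ are positive. The circle $\T=\R/2\pi\Z$ carries normalized measure.

Time is divided into \emph{stages} $[t_\nu,t_{\nu+1}]$, $\nu\ge\nu_0$, where $t_{\nu_0}=0$, $t_{\nu+1}-t_\nu=\nu^{-2}$ and $T=\lim t_\nu$. In stage $\nu$,
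\[
M=2^\nu,\qquad \La=\La_\nu=M^{(p-2)/2},\qquad j=j_\nu=8\nu^2,
\]
and $\ell$ is a multiple of $j$ nearest to $\sqrt\La$.

Five parameters are chosen in the following order, each in terms of its predecessors:
\begin{itemize}
\item an exponent $A$ depending only on $p$, specified in Subsection 5.3;
\item a large order of differentiability $N$;
\item a large integer $n$;
\item a small $\varepsilon>0$ for which $2/(n\varepsilon^2)$ is an integer;
\item a large integer $\nu_0$.
\end{itemize}
The symbol $o(1)$ denotes a quantity made as small as desired by the last three choices. Constants $C_p$ depend only on $p$. Other constants may depend on $A,N,n,\varepsilon$, but never on $\nu$ or $\nu_0$. We write $X\les Y$ if $|X|\le C\nu^CY$. ``Smooth'' means of class $C^N$ with bounds independent of $\nu$. Certain operations lose derivatives. Their number depends only on $A$, and $N$ is lowered after them without a change of notation.

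\section{The averaged equation}

\subsection{Wave numbers and angles}

A \emph{configuration} of stage $\nu$ is a set $\mathcal N$ of $2n+9$ labels $q$, with wave numbers $\xi_q$ to be chosen in Section 5. The unit vectors of $\R^{\mathcal N}$ are denoted $\be_q$. There are three kinds of labels.

The \emph{reservoir} is $\cB_\nu\cup\cB_{\nu+1}$. Each $\cB_\nu$ has $n$ labels, whose wave numbers are unconstrained.

The \emph{quintet} is $\cQ=\{1,\dots,5\}$. With $\br=\be_1+\be_2+\be_3-\be_4-\be_5$, it satisfies
\begin{equation}\label{quintet}
\sum r_q\xi_q=\ell,\qquad \sum r_q\xi_q^2=\La\delta ,
\end{equation}
where $\La\delta$ is a prescribed negative element of $\ell^2+2j^2\Z$. The solutions of \eqref{quintet} are
\begin{equation}\label{det}
\begin{gathered}
\xi_1=\ell-jy_2+jy_4,\qquad \xi_2=\ell-jy_3,\qquad \xi_3=\ell-jy_1-jy_2,\\
\xi_4=\xi_1-jy_1,\qquad \xi_5=\xi_2-jy_2,\qquad y_1y_4-y_2y_3=\frac{\La\delta-\ell^2}{2j^2}\ne0 .
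\end{gathered}
\end{equation}

The \emph{bridge} $\{a,a',b,b'\}$ joins a label $l\in\cB_\nu$ to a label $k\in\cQ\cup\cB_{\nu+1}$. With one further variable $\varsigma$, it satisfies
\begin{equation}\label{bridge}
\xi_a=\xi_l+\varsigma+j,\quad \xi_{a'}=\xi_l-\varsigma,\quad
\xi_b=\xi_k+\varsigma+\tfrac j2,\quad \xi_{b'}=\xi_k-\varsigma+\tfrac j2 .
\end{equation}
Its three \emph{channels} are
\[
\bd_1=\be_a+\be_{a'}-2\be_l,\qquad \bd_2=\be_b+\be_{b'}-\be_a-\be_{a'},\qquad \bd_3=2\be_k-\be_b-\be_{b'} .
\]
One channel $\bd=(d_q)$ is selected at a time, and $K=(2j)^{-1}\sum d_q\xi_q^2$ will be the wave number of the packet. Reservoir labels other than $k$ and $l$ are called \emph{free}.

Introduce temporal angles $\theta_q,\theta_*$ and spatial angles $\varphi_q,\varphi_\varsigma,\varphi_*$. The spatial angles obey the linear relations in \eqref{quintet} and \eqref{bridge}, with $\xi_q,\varsigma,\ell,j$ replaced by $\varphi_q,\varphi_\varsigma,\ell x,jx$. The independent angles are thus all temporal angles, $\varphi_*$, and the list $\varphi'$ consisting of $\varphi_\varsigma$, the reservoir angles and four quintet angles. Let $\E_x$ be the average over these, let $\E=\frac1\pi\int_0^\pi\E_x\,dx$, and put $\langle X,Y\rangle=\E X\bar Y$. For fixed $x$, any two of the $\varphi_q$ are independent and uniform. Elementary trigonometry gives
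\begin{equation}\label{sines}
\E_x\prod_{q\in\cQ}\sin\varphi_q=\frac{\sin\ell x}{16},\qquad
\E_x\prod_q(\sin\varphi_q)^{|d_q|}=\frac{\cos jx}{8}.
\end{equation}

\subsection{The ansatz}

For $q\in\mathcal N$ and $m\ge1$ define
\[
E_0=e^{-i\br\cdot\theta},\qquad E_{qm}=\sqrt2\,E_0\,e^{-im^2(\theta_q-\br\cdot\theta)}\sin m\varphi_q .
\]
Let $\cX$ be the space of functions $U=v(x)E_0+\sum c_{qm}E_{qm}$, with $v$ continuous, normed by $\|U\|_{(\infty)}$, where
\[
\|U\|_{(\mathsf p)}=\|v\|_{L^{\mathsf p}(0,\pi)}+\Big(\sum m^{4N}|c_{qm}|^2\Big)^{1/2},\qquad \mathsf p=1,\infty .
\]
We call $v$ the \emph{low component} of $U$. Let $\Pi$ be the orthogonal projection onto the $L^2$ closure of $\cX$. Let $\Pi'$ be the same projection with all the $E_{q1}$ omitted.

Put $\cD_q=i\partial_{\theta_q}$. For $\omega\in\R^{\mathcal N}$ set $\Omega=\br\cdot\omega+\delta$ and
\[
\cL_\omega(vE_0)=(\La^{-1}v_{xx}+\Omega v)E_0,\qquad
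\cL_\omega E_{qm}=\big(m^2\omega_q-(m^2-1)\Omega\big)E_{qm}.
\]
Then $\cL_{\omega+\omega'}=\cL_\omega+\omega'\cdot\cD$. The packet with envelope $B\in L^2(\T)$ is
\[
\cW B=\tfrac1{\sqrt2}e^{-i\theta_*}\big(e^{i\varphi_*}B(\eta_+)-e^{-i\varphi_*}B(\eta_-)\big),\qquad \eta_\pm=\pm jx-\bd\cdot\theta .
\]
The map $\cW$ is an isometry.

Given $\tilde\omega(t)\in\R^{\mathcal N}$, the \emph{realization} $X^\sharp(x,t)$ of a function $X$ is obtained by substituting
\[
\theta_q=\xi_q^2t+\La\int^t\tilde\omega_q,\quad \theta_*=K^2t,\quad
\varphi_q=\xi_qx,\quad\varphi_\varsigma=\varsigma x,\quad \varphi_*=Kx .
\]
For $\bU=U+\cW B$, direct differentiation shows that
\begin{equation}\label{real}
(i\partial_t+\partial_x^2)(\sqrt M\,\bU^\sharp)-F(\sqrt M\,\bU^\sharp)=\La\sqrt M\,\cR^\sharp,
\end{equation}
where
\begin{equation}\label{R}
\cR=\frac i\La U_t+\cL_{\tilde\omega}U+\frac1\La\cW\big(iB_t-i\La(\bd\cdot\tilde\omega)B_\eta+j^2B_{\eta\eta}\big)-F(\bU).
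\end{equation}
If the $\xi_q$ and $K$ are integers, only $vE_0^\sharp$ contributes to the boundary values.

A \emph{character} is a nonzero function
\[
e^{-i\gamma\cdot\theta-i\gamma_*\theta_*}\sin(\beta\cdot\varphi'+\beta_*\varphi_*+\beta_0x)
\]
with integer coefficients. Up to sign, the characters form an orthogonal basis. The \emph{charge} of a character is $\gamma_*+\sum\gamma_q$. By gauge invariance, $\cR$ contains only characters of charge one.

Apart from a phase involving $\tilde\omega$, a character is realized as $e^{-i\varpi t}\sin\kappa x$. Here $\varpi$ and $\kappa$ are polynomials on the real variety defined by \eqref{quintet} and \eqref{bridge}. The character is \emph{resonant} if $\varpi-\kappa^2$ is constant on this variety, and \emph{low} if both $\varpi$ and $\kappa$ are constant.

\begin{lemma}\label{res}
The low characters of charge $e$ are $E_0^e\sin\beta_0x$. Every other resonant character of charge one is of one of the following types:
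\begin{itemize}
\item[(a)] a multiple of some $E_{qm}$;
\item[(b)] a multiple of $\cW e^{im\eta}$ for some $m\in\Z$;
\item[(c)] a character with $\gamma_*\ge4$ that involves no free label.
\end{itemize}
A resonant character of charge one is determined by its polynomial $\kappa$.
\end{lemma}

The proof is in Appendix 2. Define also
\[
\cP(U,\eta)=\tfrac12\sum_\pm\E\big[F_z(U)\,\big|\,\eta_\pm=\eta\big],\qquad
\mathcal C(U,\eta)=\tfrac18\sum_\pm\E\big[F_{zz\bar z}(U)\,\big|\,\eta_\pm=\eta\big].
\]
Both are real. Define $\nabla\cP\in\cX$ by $d_U\cP[Y]=2\re\langle\nabla\cP,Y\rangle$. Translation of $\theta$ gives
\begin{equation}\label{equiv}
\cP(U(\cdot+\vartheta),\eta)=\cP(U,\eta-\bd\cdot\vartheta).
\end{equation}

Although $F$ need not be smooth, averaging over the free labels makes all these expressions smooth near the states used below (Lemma A-1). Expand in $w=\cW B$ through third order and average over $\theta_*$ and $\varphi_*$. This gives
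\begin{align}
\Pi F(U+w)&=\Pi F(U)+\int_\T|B|^2\,\nabla\cP(U,\eta)\,d\eta+O(\|B\|_\infty^4),\label{exp1}\\
\cW^*F(U+w)&=\cP(U,\cdot)B+\mathcal C(U,\cdot)|B|^2B+O\big(\|B\|_2^3+\|B\|_\infty^4\big).\label{exp2}
\end{align}
The errors are measured in $L^2$, and uniformly for the low component. The error $\|B\|_2^3$ accounts for the products $|B(\eta_\mp)|^2B(\eta_\pm)$, since $(\eta_+,\eta_-)$ is uniform on $\T^2$ under $\E$. The projection of $F(U+w)$ on the characters of type (c) is $O(\|B\|_\infty^4)$.

\subsection{Steady states}

Call $(\alpha,\delta)\in\R^{\mathcal N}\times\R$ \emph{admissible} if, with $\sigma=|\alpha|^2$,
\[
\alpha_q^2\le\tfrac4n\ \ (q\in\mathcal N),\qquad |\alpha_q|\le2\varepsilon\ \ (q\in\cQ),\qquad \tfrac12<\sigma<3,\qquad |\delta+g'(\sigma)|<\tfrac1{10}g'(\sigma).
\]
Put $W=\sum\alpha_qE_{q1}$. Derivatives of $g$ are always evaluated at $\sigma$.

\begin{proposition}\label{steady}
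For admissible $(\alpha,\delta)$ there are $\omega\in\R^{\mathcal N}$ and $U_0=W+Z$, with $Z=\Pi'Z$, depending smoothly on $(\alpha,\delta)$, such that
\begin{equation}\label{eq0}
\cL_\omega U_0=\Pi F(U_0).
\end{equation}
The low component $v_0$ is real and vanishes at $0$ and $\pi$. Moreover:
\begin{itemize}
\item[(i)] Changing the sign of $\alpha_q$ translates $\theta_q$ by $\pi$. If $\alpha_q=0$, then $U_0$ is independent of $\theta_q$. One has $Z=\alpha_1\cdots\alpha_5\tilde Z$ with $\tilde Z$ smooth.
\item[(ii)] On $\{\alpha_q\ge0\}$ the \emph{actions} $I_q=\langle\cD_qU_0,U_0\rangle$ are coordinates, in which $\omega$ and $\alpha_q^2/I_q=1+o(1)$ are smooth. One has $\omega=\omega^0(I)+O(\varepsilon^4)$ with $\omega^0$ independent of $\delta$, and
\begin{equation}\label{hess}
\omega_q=g'+o(1),\qquad \frac{\partial\omega_q}{\partial I_{q'}}=\Big(1-\tfrac14\mathbf 1_{q=q'}\Big)g''+o(1).
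\end{equation}
\item[(iii)] $\cP(U_0,\eta)=P_0+\rho P(\eta)$, where $\rho=\prod\alpha_q^{|d_q|}$, $P_0$ is independent of $\eta$, and $P$ is smooth in $(\alpha,\eta)$. In $C^2(\T)$, $P=c\,g'''\cos\eta+o(1)$ with $c\in\{\frac14,\frac12\}$.
\item[(iv)] $|v_{0x}(0)|\ge c\,|\alpha_1\cdots\alpha_5|\sqrt\La$ for some $c>0$.
\end{itemize}
\end{proposition}

\pf First let $\omega$ be any vector with $|\omega_q-g'|\le g'/100$. The $\Pi'$ part of \eqref{eq0} reads
\begin{equation}\label{fix}
Z=(\cL_\omega-g')^{-1}\Pi'\big(F(W+Z)-g'Z\big).
\end{equation}
The inverse, taken with Dirichlet conditions, is bounded by $C_p$ in both norms. For the low component this follows from the maximum principle and duality. On $E_{qm}$ with $m\ge2$, the eigenvalue of $\cL_\omega-g'$ is at least $m^2g'/2$.

Suppose that the five quintet amplitudes vanish. Then $W$ is independent of $\theta_1,\dots,\theta_5$. In these angles, $E_0$ and the $E_{qm}$ with $m\ge2$ have the frequency vectors
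\[
\br,\qquad (1-m^2)\br\quad(q\notin\cQ),\qquad m^2\be_q+(1-m^2)\br\quad(q\in\cQ).
\]
None is zero, and none is the negative of another. Hence $\Pi'F(W)=0$, and $\Pi'F'(W)\Pi'$ is diagonal except for entries linking $E_{qm}$ to $E_{q'm}$ with $q,q'\notin\cQ$. By Lemma A-1(i), the diagonal entries and the multiplier acting on $v$ equal $g'+o(1)$. An off-diagonal entry has frequency $m^2\ge4$ in $\theta_q$, so it is at most $C_p\alpha_q^4\le C_pn^{-2}$. Thus $\Pi'(F'(W)-g')\Pi'$ has norm $o(1)$ in both norms.

For small $\varepsilon$, therefore, \eqref{fix} is a contraction near $Z=0$, with a smooth solution $Z(\alpha,\delta,\omega)$. Uniqueness and the symmetry $U\mapsto\overline{U(-\theta)}$ show that its coefficients are real. Uniqueness and translation in $\theta_q$ give the first two claims in (i). Every frequency vector listed above has five nonzero entries. So $Z=0$ as soon as one quintet amplitude vanishes, which gives the factorization.

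The remaining equations are $\omega_q=\alpha_q^{-1}\langle F(W+Z),E_{q1}\rangle$. The right side is smooth, because the inner product is odd in $\alpha_q$. It equals $\omega_q^0:=\partial(\E G(W))/\partial(\alpha_q^2)$ plus a function vanishing to fourth order in the quintet amplitudes. Since $\omega^0_q=g'+o(1)$ by Lemma A-1(i), a second contraction determines $\omega$.

Smooth functions that are even in each $\alpha_q$ are smooth functions of the $\alpha_q^2$ \cite{Whi}. In these variables, $\omega-\omega^0$ has gradient $O(\varepsilon^2)$. The difference $I_q-\alpha_q^2=\langle\cD_qZ,Z\rangle$ is divisible by $\alpha_q^2$ and vanishes to tenth order in the quintet amplitudes. Finally,
\[
\E\Big|\sum\alpha_qE_{q1}\Big|^4=2\Big(\sum\alpha_q^2\Big)^2-\frac12\sum\alpha_q^4
\]
for any set of labels. Apply Lemma A-1(i), averaging over the free labels other than $q,q'$. The remaining amplitudes are $O(n^{-1/2})$, and the term $g''|z|^4/4$ yields \eqref{hess}. This proves (ii).

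By (i) and \eqref{equiv}, $\cP(U_0,\cdot)$ is constant if $\alpha_q=0$ for some $q$ with $d_q\neq0$. It is even in $\alpha_q$ if $|d_q|=2$. Its nonconstant part is therefore divisible by $\rho$. The contribution of $Z$ to the quotient is $O(\varepsilon^3)$. Up to $o(1)$, the contribution of $W$ comes from the term $\partial_z\partial_{\bar z}(g'''|z|^6/36)=g'''|z|^4/4$ in Lemma A-1(i). Now \eqref{sines} gives (iii).

For (iv), apply $\partial_{\alpha_1}\cdots\partial_{\alpha_5}$ to \eqref{fix} at zero quintet amplitudes. By \eqref{sines} and Lemma A-1(i), the low component of $\tilde Z$ satisfies
\[
-\La^{-1}\tilde v_{xx}+(g'-\Omega)\tilde v=-2^{-3/2}g'''\sin\ell x+o(1)
\]
uniformly in $x$. This remains true for admissible quintet amplitudes, by smoothness. Hence
\[
\tilde v=-\frac{2^{-3/2}g'''\sin\ell x}{\ell^2/\La+g'-\Omega}+o(1)
\]
in the norm $\|\cdot\|_\infty+\La^{-1}\|\partial_x^2\cdot\|_\infty$. This norm controls $\La^{-1/2}\|\partial_x\cdot\|_\infty$, and (iv) follows. $\Box$

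\section{Doubling the mass in the averaged equation}

\subsection{A path of steady states}

Stage $\nu$ begins with $I_q=1/n$ on $\cB_\nu$ and ends with $I_q=2/n$ on $\cB_{\nu+1}$. All other actions vanish at these two times. Since $M$ doubles, the end of one stage is the beginning of the next. By Proposition \ref{steady}(i), an empty bridge or an empty quintet may be replaced without changing $U_0$.

A \emph{leg} is a segment $I=I^0+J\bd$. A \emph{transfer} from $l$ to $k$, or back, consists of three legs along $\bd_1,\bd_2,\bd_3$, and starts and ends with an empty bridge. On a leg, \eqref{hess} gives
\begin{equation}\label{H}
H:=-\frac{d}{dJ}(\bd\cdot\omega)\ge\frac{g''}{4}.
\end{equation}

A \emph{round} raises the action of a label $l\in\cB_\nu$ by $\varepsilon^2/2$. It uses a new quintet. Take the bridge from $l$ to $k=1$. Let $I^*$ be obtained from the current actions by moving $\varepsilon^2$ from $l$ to each of $1,\dots,5,b,b'$. Choose an allowed value $\delta=-\br\cdot\omega^0(I^*)+O(j^2/\La)$. Then $\Omega(I^*)=o(1)\varepsilon^2$.

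For $\bd=\bd_3$, the matrix \eqref{hess}, evaluated on the vectors $\br,\bd$, is
\[
-g''\begin{pmatrix}1/4&1/2\\1/2&3/2\end{pmatrix}+o(1).
\]
The equation $\Omega=0$ therefore defines a curve
\begin{equation}\label{pump}
I=I^*+Q\br+J(Q)\bd,\qquad 0\le Q\le\varepsilon^2/2,
\end{equation}
with $J(0)=o(1)\varepsilon^2$ and $J'=-\frac12+o(1)$. Along it, $H=g''/2+o(1)$. Thus \eqref{H} holds on this curve too.

The round proceeds as follows. Transfer $\varepsilon^2$ from $l$ to each of $2,\dots,5$. Reach the initial point of \eqref{pump} by three legs, and follow \eqref{pump}. Then return the whole action of the bridge and the quintet to $l$ along legs.

A stage consists of $2/(n\varepsilon^2)$ rounds for each $l\in\cB_\nu$, followed by $n$ transfers that empty $\cB_\nu$ into $\cB_{\nu+1}$. The last quintet is kept, empty, during these transfers. The resulting path has the following properties.
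\begin{itemize}
\item It is admissible, and $\Omega=o(1)$ along it.
\item Its length in the norm $\sum|I_q|$ is bounded by an absolute constant. Indeed, there are $2/\varepsilon^2$ rounds, each of length at most $100\varepsilon^2$.
\item $I_a=I_{a'}$ and $I_b=I_{b'}$ throughout.
\item At the ends of a leg, every nonzero action is at least $\varepsilon^2/4$.
\end{itemize}

\subsection{Motion along the path}

\begin{proposition}\label{slow}
Each stage can be divided into a bounded number of equal \emph{steps}. On each step there are a configuration, a vector $\tilde\omega(t)$ and a function $\bU=U+\cW B$ with the following properties, where $\tilde\Omega=\br\cdot\tilde\omega+\delta$.
\begin{itemize}
\item[(i)] Near the ends of a step, $B=0$ and $(U,\tilde\omega)$ is a fixed steady state, matching that of the adjacent step. At all times $\bU=W+o(1)$ uniformly, with $|\alpha|^2\ge1-o(1)$.
\item[(ii)] The low component of $\Pi\cR$ is at most $\La^{-A}$. At each time, the projection of $\cR$ on the other resonant characters has $L^2$ norm $\les\La^{-3/2}$.
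\item[(iii)] $v(\pi,t)=0$ and $|v(0,t)|+|v_t(0,t)|\les\La^{-1/2}$. Where $v(0,t)\ne0$, one has $\tilde\Omega\les\La^{-1}$.
\item[(iv)] Put $V_1=\E_xF_z(\bU)$ and $V_2=\E_x[\bar E_0^2F_{\bar z}(\bU)]$. Then $V_1-g'$, $V_2$ and $\tilde\Omega$ are $o(1)$. The total variation of $(V_1,V_2,\tilde\Omega)$ over a stage, with values in $L^\infty(0,\pi)$, is at most $C_p$.
\item[(v)] $\bU$ and $\cR$ have Lipschitz norm at most $\La^C$ in all variables.
\end{itemize}
\end{proposition}

\pf If a leg begins or ends with empty labels in its channel, cut off the piece on which their action is at most $j^4/\La$. Such a piece is a \emph{short step}. Traverse it so that $\alpha$ is constant near the ends and $\partial_t^m\alpha\les\La^{-1/2}$ for $m\ge1$. On a short step, the quantities $B,U_1,\omega^1$ below are set equal to zero. The residual of $U_0$ is then $i\La^{-1}\dot U_0\les\La^{-3/2}$ after projection by $\Pi$, and only Part 4 is needed.

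The remaining piece of each leg is one step, and so is each curve \eqref{pump}. On these steps $\dot I=\dot Q\br+\dot J\bd$, with $\dot Q=0$ on legs. Let $I_\pm$ be the common action of the labels with $\pm d_q>0$. On a leg, let $\log(I_+/I_-)$ move between its end values by a fixed smooth profile, constant near the ends and rescaled to the step. On \eqref{pump}, do the same with $Q$. The logarithm varies by $O(\nu)$, the step has length comparable to $\nu^{-2}$, and $\rho$ is comparable to $I_+I_-$. Hence
\begin{equation}\label{speed}
|\dot J|\le C\nu^3\rho,\qquad \partial_t^m(\dot J/\rho)\les1,\qquad \partial_t^m\alpha_q\les\alpha_q .
\end{equation}

\medskip
\noindent\emph{Part 1. The modulus of the packet.} Let $\chi(t)$ equal one on the support of $\dot J$ and vanish near the ends of the step, with derivatives $\les1$. Define $\mu$, $\hbar$ and $\eta_0$ by
\[
\mu=\frac{2j^2\chi^2}{\La H},\qquad \hbar=\frac{j}{\sqrt{\La\rho}},\qquad P'(\eta_0)=\frac{H\dot J}{2j^2\rho}.
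\]
The sign in \eqref{H} makes $\mu$ nonnegative. Also $\La^{-1/2}\le\hbar\le C/j$. The right side of the last equation is $O(1/\nu)$. By Proposition \ref{steady}(iii), it has a solution $\eta_0$ near $\pi$, with $P''(\eta_0)\ge c>0$ and with time derivatives $\les1$. These choices give
\begin{equation}\label{balance}
\La\rho\mu P'(\eta_0)=\dot J,\qquad \frac{\bd\cdot\dot\omega}{2j^2}=-\rho P'(\eta_0).
\end{equation}

Let $\psi_0(Y)$ be the Gaussian ground state of $\mathcal H_0=-\partial_Y^2+\frac12P''(\eta_0)Y^2$, with eigenvalue $e_0$ and $\int_\R\psi_0^2=2\pi$. There are a real number $e_1$ and a real Schwartz function $\psi_1\perp\psi_0$ such that
\[
(\mathcal H_0-e_0)\psi_1=\Big(e_1-\tfrac16P'''(\eta_0)Y^3-\La\mu j^{-2}\mathcal C(U_0,\eta_0)\psi_0^2\Big)\psi_0 .
\]
Take a fixed cutoff $\chi_0$ supported in $[-1,1]$ and equal to one near $0$, and put
\[
\mathsf b(y,t)=\sqrt\mu\,\hbar^{-1/4}\chi_0(y)\big(\psi_0+\sqrt\hbar\,\psi_1\big)(y/\sqrt\hbar).
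\]
Let $e=j^2(\hbar^{-1}e_0+\hbar^{-1/2}e_1)$. Since $\La\rho=j^2\hbar^{-2}$, Taylor's formula gives
\begin{equation}\label{quasi}
\begin{split}
-j^2\mathsf b_{yy}+\La\rho\big[P(\eta_0+y)-P(\eta_0)-P'(\eta_0)y\big]\mathsf b\qquad&\\
{}+\La\,\mathcal C(U_0,\eta_0+y)\mathsf b^3&=e\mathsf b+O_{L^2}(j^2\sqrt\mu).
\end{split}
\end{equation}
Indeed, $\psi_0$ and $\psi_1$ cancel the terms of order $\hbar^{-1}$ and $\hbar^{-1/2}$.

We prescribe $|B(\eta,t)|=|\mathsf b(\eta-\eta_0,t)|$, extended periodically. Then
\begin{equation}\label{bsize}
\|\mathsf b\|_2+\|\mathsf b_t\|_2\les\La^{-1/2},\qquad
(\La^{-1/4}\partial_t)^m\big[\mathsf b(\eta-\eta_0,t)\big]\les\La^{-3/8}\quad(m\ge0).
\end{equation}
Because $\psi_0$ is even and $\psi_1\perp\psi_0$,
\begin{equation}\label{mom}
\int_\T|B|^2P'\,d\eta=\mu P'(\eta_0)+O(\mu\hbar).
\end{equation}

\medskip
\noindent\emph{Part 2. The first correction.} We seek $U_1=\Pi'U_1$ and $\omega^1\in\R^{\mathcal N}$ for which
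\[
\mathcal E:=\frac i\La\dot U_0+\omega^1\cdot\cD U_0+\cL_\omega U_1-\Pi F'(U_0)U_1-\int_\T|B|^2\,\nabla\cP(U_0,\eta)\,d\eta
\]
satisfies $\Pi'\mathcal E=0$ and $\re\langle\mathcal E,E_{q1}\rangle=0$ for all $q$. The low component of $U_1$ is to satisfy
\begin{equation}\label{bc}
v_1(0,t)=-\frac{i\pi\dot Q}{2v_{0x}(0)},\qquad v_1(\pi,t)=0,
\end{equation}
with $v_1(0,t)=0$ on legs. By Proposition \ref{steady}(iv), $v_1(0,t)\les\La^{-1/2}$.

Subtract $v_1(0,t)(1-\sqrt\La x)_+^3E_0$ from $U_1$, and use the unknowns $\hat\omega_q=\alpha_q\omega_q^1$. The coefficient of $\hat\omega_q$ is the smooth function $\alpha_q^{-1}\cD_qU_0=E_{q1}+O(\varepsilon^4)$. The linear system is thus a small perturbation of a triangular one. Its diagonal blocks are the identity and the operator inverted in the proof of Proposition \ref{steady}. It is uniquely solvable, with bounds in both norms and smooth dependence on $\alpha$. Hence
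\begin{equation}\label{U1}
\|U_1\|_{(1)}\les\La^{-1},\qquad \|U_1\|_{(\infty)}\les\La^{-1/2},\qquad \hat\omega\les\La^{-1}.
\end{equation}
The same bounds hold for time derivatives. In the integral against $|B|^2$, one changes variable to $Y$ before differentiating.

We next divide by $\alpha_q$. By \eqref{speed}, the data of the system are superpositions of the functions $i\alpha_{q'}\partial_{\alpha_{q'}}U_0$ and $\nabla\cP(U_0,\eta)$, and of the boundary value $i\alpha_1\cdots\alpha_5$. By \eqref{equiv}, each of these is equivariant under every change of signs $\alpha_q\mapsto\epsilon_q\alpha_q$ with $\prod\epsilon_q^{d_q}=1$. For each such datum, $\hat\omega_q$ and $\langle\mathcal E,E_{q1}\rangle$ are multiplied by $\epsilon_q$.

If $d_q$ is even, these two quantities are therefore divisible by $\alpha_q$. In particular they vanish for empty labels, for which we set $\omega_q^1=0$. If $d_q$ is odd, they are smooth combinations of $\alpha_q$ and the amplitude of the other member of its bridge pair. The ratio of these two amplitudes is smooth along the path, since their actions agree. It follows that
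\begin{equation}\label{om1}
\partial_t^m\omega^1\les\La^{-1}\qquad(m\ge0).
\end{equation}

It remains to estimate the imaginary parts of $\langle\mathcal E,E_{q1}\rangle$. We compute $\im\langle\mathcal E,\cD_qU_0\rangle=-\re\langle\mathcal E,\partial_{\theta_q}U_0\rangle$ term by term. The first term gives $\dot I_q/(2\La)$, and the second gives zero. The operator $\cL_\omega-\Pi F'(U_0)$ is formally symmetric for the real inner product and annihilates $\partial_{\theta_q}U_0$. It therefore leaves only a boundary term. The last term is evaluated by \eqref{equiv}. Altogether,
\[
2\La\alpha_q\im\langle\mathcal E,E_{q1}\rangle
=\dot I_q+\frac2\pi r_qv_{0x}(0)\im v_1(0,t)-\La d_q\rho\int_\T|B|^2P'\,d\eta .
\]
By \eqref{bc}, \eqref{balance} and \eqref{mom}, the right side is $O(|d_q|\La\rho\mu\hbar)$. When $d_q\ne0$ we have $\sqrt\rho\le C\alpha_q$. Consequently
\begin{equation}\label{Esize}
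\|\mathcal E\|_{(\infty)}\le C\mu\hbar\sqrt\rho\les\La^{-3/2}.
\end{equation}

\medskip
\noindent\emph{Part 3. The phase of the packet.} Set $\tilde\omega=\omega+\omega^1$ and $y=\eta-\eta_0$. Define $B=e^{iS+i\zeta y}\mathsf b(y,t)$ for $|y|\le\pi$, where
\[
\zeta=\frac{\La\,\bd\cdot\tilde\omega+\dot\eta_0}{2j^2},\qquad \dot S=j^2\zeta^2-e-\La\cP(U_0,\eta_0).
\]
Then
\[
iB_t-i\La(\bd\cdot\tilde\omega)B_\eta+j^2B_{\eta\eta}
=e^{iS+i\zeta y}\big[i\mathsf b_t+j^2\mathsf b_{yy}+(j^2\zeta^2-\dot S-\dot\zeta y)\mathsf b\big].
\]
By \eqref{balance} and \eqref{om1}, $\dot\zeta+\La\rho P'(\eta_0)\les1$. Combining this with \eqref{exp2}, \eqref{quasi} and \eqref{bsize} gives
\begin{equation}\label{Wres}
\|\cW^*\cR\|_2\les\La^{-3/2}
\end{equation}
for any $U$ near $U_0$ in $\cX$ with $\|U-U_0\|_{(1)}\les\La^{-1}$. The characters of type (c) contribute $O(\|B\|_\infty^4)\les\La^{-3/2}$.

For $U=U_0+U_1$, formula \eqref{exp1} gives
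\begin{align*}
\Pi\cR={}&\mathcal E+\frac i\La\dot U_1+\omega^1\cdot\cD U_1-\Pi\big[F(U)-F(U_0)-F'(U_0)U_1\big]\\
&-\int_\T|B|^2\big[\nabla\cP(U,\eta)-\nabla\cP(U_0,\eta)\big]d\eta+O(\|B\|_\infty^4).
\end{align*}
The quadratic term is at most $C\|U_1\|_{(1)}\|U_1\|_{(\infty)}$ in $\|\cdot\|_{(1)}$. By \eqref{bsize}--\eqref{Esize}, the components of $\Pi\cR$ along the $E_{qm}$ are $\les\La^{-3/2}$ in $\ell^2$. Its low component is $\les\La^{-3/2}$ in $L^1$. The low component is also $\les\La^{-1}$ in $L^\infty$, and remains so after applying powers of $\La^{-1/4}\partial_t$.

\medskip
\noindent\emph{Part 4. The low component.} Keep all other components fixed. The low component of $\Pi\cR$ has the form
\[
i\La^{-1}v_t+\La^{-1}v_{xx}-\mathsf N(x,t,v).
\]
The averaged nonlinearity $\mathsf N$, which includes $-\tilde\Omega v$, does not depend on the phase of $B$. This is because $\theta_*\pm\varphi_*$ are independent and uniform. By \eqref{bsize}, its derivatives with respect to $v$ and $\La^{1/4}t$ are $\les1$. Moreover $D_v\mathsf N=g'\,\mathrm{Id}+o(1)$ for $|v|\le\varepsilon$.

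Start from $v^{(0)}=v_0+v_1$. Keeping the same boundary values, solve successively
\[
\La^{-1}v^{(m+1)}_{xx}-\mathsf N(x,t,v^{(m+1)})=-i\La^{-1}v^{(m)}_t .
\]
After inverting $g'-\La^{-1}\partial_x^2$, each problem is a contraction in $L^\infty$. The inverse of its linearization is bounded in $L^1$ and $L^\infty$. Thus $\|v^{(1)}-v^{(0)}\|_{L^1}\les\La^{-3/2}$. Subtracting successive equations and differentiating in time gives, by induction,
\[
(\La^{-1/4}\partial_t)^{m'}\big(v^{(m+1)}-v^{(m)}\big)\les\La^{-1-3m/4}.
\]
The residual of $v^{(m+1)}$ is $i\La^{-1}\partial_t(v^{(m+1)}-v^{(m)})$. It is at most $\La^{-A}$ once $m\ge2A$. Take this iterate as the low component $v$ of $U$. The total change is $\les\La^{-3/2}$ in $L^1$, so the other residual estimates persist. This proves (ii).

\medskip
Properties (i) and (v) follow from the construction. For (v), $v_{xx}$ is expressed by its equation. Property (iii) follows from \eqref{bc} and \eqref{om1}, since $\Omega=0$ on \eqref{pump}.

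For (iv), first replace $\bU$ by $U_0$ and $\tilde\Omega$ by $\Omega$. The three coefficients are then even in every $\alpha_q$. As in the proof of \eqref{hess}, their derivatives with respect to each $I_q$ are at most $C_p$. The length of the path is bounded by an absolute constant. When the quintet is replaced, $\Omega$ jumps by at most $C_p\varepsilon^2$, because it vanishes somewhere in every round. There are at most $2/\varepsilon^2$ such jumps. Finally, by \eqref{bsize} and the estimates above, the corrections change the coefficients and their time derivatives by $\les\La^{-1/8}$. $\Box$

\section{Finite-time blow-up}

\subsection{An approximate solution}

\begin{proposition}\label{app}
One can choose integer wave numbers and a function $u_{\rm a}$ on $[0,\pi]\times[0,T)$, of class $C^1$ in $t$ and $C^2$ in $x$, with $u_{\rm a}(\pi,t)=0$, so that the following hold on each step. Here $f=(i\partial_t+\partial_x^2)u_{\rm a}-F(u_{\rm a})$.
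\begin{itemize}
\item[(i)] $|u_{\rm a}|\le C\sqrt M$ and $\|u_{\rm a}(\cdot,t)\|_{L^2}^2\ge M$.
\item[(ii)] $\|f\|_{L^2_{x,t}}\le C\La^{2-A}$, and $u_{\rm a}$ and $f$ are Lipschitz in $t$ with constant $\La^C$.
\item[(iii)] $u_{\rm a}(0,\cdot)$ vanishes near the ends of the step. Its $H^{1/2}$ norm is $\les\sqrt{M/\La}$ and its $H^1$ norm is at most $\La^C$.
\item[(iv)] Each of $F_z(u_{\rm a})-\La V_1$ and $F_{\bar z}(u_{\rm a})-\La V_2(E_0^\sharp)^2$ differs by $O(\La^{1-A})$ in $L^2_{x,t}$ from a finite sum $\sum c(t)e^{-i\varpi t}\sin\kappa x$. The coefficients are compactly supported in the step, and
\[
\sum\|c\|_{C^1}(|\varpi|+|\kappa|)^{-1/4}\le\La^{-A}.
\]
\end{itemize}
\end{proposition}

\pf Consider $\cR$, $F_z(\bU)-V_1$ and $F_{\bar z}(\bU)-V_2E_0^2$, which have charges $1$, $0$ and $2$. They do not depend on the values of the wave numbers. Cut each off within a distance $\La^{-C}$ of $x=0,\pi$ and of the ends of the step. Extend it oddly under the simultaneous reflection of $x$ and the spatial angles. Then mollify in $t$ and take Fej\'er means.

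By Proposition \ref{slow}(v), this approximates each function by a finite sum of characters of the same charge. The supremum of the error over the angles can be made at most $\La^{-A}$ in $L^2_{x,t}$. The number of terms, their indices, and the $C^2$ norms of their coefficients are at most $\La^{C_1}$. The phases involving $\tilde\omega$ are included in these coefficients. The low part of each sum is $O(\La^{-A})$ in $L^2_{x,t}$, and we add it to the error.

Next choose the wave numbers. Put $\xi_q=j_{\nu-1}j_\nu s_q$ for $q\in\cB_\nu$, and $\varsigma=j_\nu s$ in stage $\nu$. For each quintet, use \eqref{det} with
\[
\begin{pmatrix}y_1&y_2\\y_3&y_4\end{pmatrix}
=\begin{pmatrix}\frac{\La\delta-\ell^2}{2j^2}&0\\0&1\end{pmatrix}
\begin{pmatrix}1&s'\\0&1\end{pmatrix}\begin{pmatrix}1&0\\s''&1\end{pmatrix}\begin{pmatrix}1&s'''\\0&1\end{pmatrix}.
\]
Real parameters give all solutions with $y_3\ne0$. A nonconstant polynomial on the variety is therefore nonconstant in the parameters. For integer parameters all $\xi_q$ lie in $\frac j2\Z$, and $K$ is an integer because $8$ divides $j$.

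For the characters retained in stage $\nu$, list the nonconstant polynomials among
\[
\varpi,\qquad\kappa,\qquad\varpi-\kappa^2,\qquad\kappa\pm\kappa',\qquad\xi_q,\qquad\xi_q\pm\xi_{q'} .
\]
There are at most $C\La^{2C_1}$ of them. They have integer coefficients and degree at most $12$. Fix $C_2$ large in terms of $C_1$ and $A$. Choose the parameters of stage $\nu$ independently and uniformly among the integers in $[1,\La_\nu^{C_3}]$. By the Schwartz--Zippel bound \cite{Sch}, a listed polynomial takes a given value with probability at most $C\La^{-C_3}$. For $C_3=2C_1+C_2+1$, a union bound over all stages gives a choice for which every listed polynomial has modulus at least $\La^{C_2}$.

We now cancel the terms of the sum approximating $\La\sqrt M\,\cR^\sharp$ in \eqref{real}. For a nonresonant term $c(t)e^{-i\varpi t}\sin\kappa x$, subtract from $\sqrt M\,\bU^\sharp$ that term divided by $\varpi-\kappa^2$.

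A resonant term can be written $c(t)e^{-i\kappa^2t}\sin\kappa x$. Here the constant $\varpi-\kappa^2$, which is at most a power of $\La$ independent of $C_2$, has been absorbed in $c$. For such a term, subtract
\begin{equation}\label{corr}
\frac{c(t)}{2\kappa}\,e^{-i\kappa^2t}(\pi-x)\cos\kappa x .
\end{equation}
This cancels it, since $(\partial_x^2+\kappa^2)[(\pi-x)\cos\kappa x]=2\kappa\sin\kappa x$.

Call the resulting function $u_{\rm a}$. The subtracted functions, and the errors caused by $\dot c$, add up to at most $\La^{-A}$ uniformly. The numbers $|\xi_q|$ are distinct and nonzero, so $\|W^\sharp\|_{L^2}^2=\pi|\alpha|^2$. All wave numbers are at most $\La^C$. This proves (i), (ii) and (iv).

The boundary value has two parts. The first is $\sqrt M\,v(0,t)E_0^\sharp$. The phase of $E_0^\sharp$ has derivative $-\La\tilde\Omega$. By Proposition \ref{slow}(iii), this part has $H^1$ norm $\les\sqrt{M/\La}$.

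The second part is $-\frac\pi2\sum\kappa^{-1}c(t)e^{-i\kappa^2t}$, from \eqref{corr}. By Lemma \ref{res} and the choice of parameters, the frequencies $\kappa^2$ are distinct and at least $\La^{C_2}$ apart. Also
\[
|\kappa|^{-1}\langle D_t\rangle^{1/2}\big(ce^{-i\kappa^2t}\big)=ce^{-i\kappa^2t}+O_{L^2}\big(|\kappa|^{-1}\|c\|_{H^1}\big).
\]
Integrate by parts in the cross terms. The squared $H^{1/2}$ norm of the second part is then at most $C\sum\|c\|_{L^2}^2+\La^{-A}$. By Bessel's inequality and Proposition \ref{slow}(ii), this is $\les\La^2M\La^{-3}=M/\La$. The $H^1$ bound follows from $|\kappa|\le\La^C$. $\Box$

\subsection{Linear estimates}

The remaining error will be removed on the half-line $(-\infty,\pi)$, with a Dirichlet condition at $\pi$. Sobolev spaces on this half-line are defined by odd reflection about $\pi$. For a source $\mathsf g$ supported in $[0,\pi]\times[0,T]$, with $T\le1$, put
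\[
\mathcal S\mathsf g(t)=i\int_t^Te^{i(t-t')\partial_x^2}\mathsf g(t')\,dt' .
\]

\begin{lemma}\label{kato}
For $0\le t<T$ and $\gamma\ge0$,
\[
\|\mathcal S\mathsf g\|_{C([t,T];H^{1/2})}\le C\|\mathsf g\|_{L^2((t,T);L^2)},\qquad
\sup_x\|\mathcal S\mathsf g(x,\cdot)\|_{H^{\gamma+1/2}(0,T)}\le C_\gamma\|\mathsf g\|_{H^\gamma(\R;L^2)} .
\]
\end{lemma}

\pf The first bound follows by duality from the smoothing estimate $\||D_x|^{1/2}e^{it\partial_x^2}\phi\|_{L^\infty_xL^2_t}\le C\|\phi\|_{L^2}$ of \cite{KPV}. For the second, take the Fourier transform in time of $e^t\mathcal S\mathsf g$. It is the convolution in $x$ of the transform of $e^t\mathsf g$ with $-e^{-\sqrt{\tau+i}\,|x|}/(2\sqrt{\tau+i})$. This kernel is bounded by $\langle\tau\rangle^{-1/2}$. $\Box$

\medskip
Let $\La_*(t)$ be the piecewise linear function with $\La_*(t_\nu)=\La_\nu$. Define
\[
(\mathsf V_1,\mathsf V_2)=\big(\La V_1,\ \La V_2(E_0^\sharp)^2\big)\quad\text{for }0<x<\pi,\qquad
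(\mathsf V_1,\mathsf V_2)=(\La_*,0)\quad\text{for }x<0 .
\]

\begin{lemma}\label{growth}
There is a $D_0>0$, depending only on $p$, such that every $H^1$ solution of
\begin{equation}\label{lin}
iy_t+y_{xx}=\mathsf V_1y+\mathsf V_2\bar y
\end{equation}
satisfies $\|y(t')\|_{H^1}\le\La_\nu^{D_0}\|y(t)\|_{H^1}$ whenever $0\le t\le t'$ and $t'$ lies in stage $\nu$.
\end{lemma}

\pf By Proposition \ref{slow}(iv), the quantity
\[
\mathcal H(t)=\int_{-\infty}^\pi\Big(|y_x|^2+(\mathsf V_1-\La\tilde\Omega)|y|^2+\re(\mathsf V_2\bar y^2)\Big)dx
\]
is comparable to $\|y_x\|_2^2+\La\|y\|_2^2$, with constants depending only on $p$. On each step it is the Hamiltonian of the equation satisfied by $\overline{E_0^\sharp}\,y$. Consequently
\[
|\dot{\mathcal H}|\le C_p\Big(\|\dot V_1\|_\infty+\|\dot V_2\|_\infty+|\partial_t\tilde\Omega|+\dot\La_*/\La\Big)\mathcal H .
\]
The computation is valid for $H^2$ data, because the coefficients are bounded and $C^1$ in time. The resulting bound extends to $H^1$ by density. Jumps between steps are controlled by the corresponding jumps of the coefficients. Thus $\mathcal H$ grows by at most a factor $C_p$ per stage. The lemma follows, since $\La_\nu$ grows geometrically. $\Box$

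\subsection{The nonlinear problem}

\noindent{\bf Proof of Theorem \ref{main}:} Put $D=D_0+7$ and $A=2D+1$. These depend only on $p$, as required in Section 2. We seek $u=u_{\rm a}+z$ on $(0,\pi)$, where $z$ solves
\begin{equation}\label{z}
iz_t+z_{xx}-\La_*z=\mathsf g:=\mathbf 1_{(0,\pi)}\big(F(u_{\rm a}+z)-F(u_{\rm a})-\La_*z-f\big)
\end{equation}
on $(-\infty,\pi)$. Any such $u$ solves the differential equation in \eqref{ibvp}. The potential on the left of \eqref{z} is removed by the factor $\mathsf e(t)=\exp(i\int_0^t\La_*)$.

\medskip
\noindent\emph{Existence.} By Lemma \ref{kato} and the embedding of $H^{1/2}$ in $L^{\mathsf p}$ for $2\le\mathsf p<\infty$, equation \eqref{z} is locally solvable in $H^{1/2}$ by contraction. The solution continues as long as this norm is bounded. Solve backward from $z(t_m)=0$. Suppose that on $[t_*,t_m]$,
\begin{equation}\label{boot}
\|z(t)\|_{H^{1/2}}\le\La^{-D},
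\end{equation}
where $\La$ is the value for the stage containing $t$. We show that this bound improves.

Fix $t\in[t_*,t_m]$, and let $y$ solve \eqref{lin} with $\|y(t)\|_{H^1}=1$. Then
\[
\frac{d}{dt'}\im\int z\bar y\,dx=-\re\int_0^\pi\mathsf E\,\bar y\,dx,
\]
where
\[
\mathsf E=\big(F_z(u_{\rm a})-\mathsf V_1\big)z+\big(F_{\bar z}(u_{\rm a})-\mathsf V_2\big)\bar z+O\big(\La|z|^2+|z|^{p-1}\big)-f .
\]
We estimate the integral of the right side over a step, or part of a step, between $t$ and $t_m$.

By \eqref{boot}, Lemma \ref{growth} and Proposition \ref{app}(ii), the last two terms contribute at most $C\La^{D_0+1-2D}$. So do the $L^2$ errors in Proposition \ref{app}(iv).

By \eqref{boot}, Lemma \ref{growth} and the equations, $z\bar y$ and $\bar z\bar y$ are H\"older continuous of order $1/4$ under translations in $x$ and $t$. This holds in $L^1$, with constant $C\La^{D_0+2}$. Translate by half a period in the variable with the larger frequency. Each oscillatory term in Proposition \ref{app}(iv) then contributes at most
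\[
C\La^{D_0+2}\|c\|_{C^1}(|\varpi|+|\kappa|)^{-1/4}.
\]
Their sum is again at most $C\La^{D_0+1-2D}$.

These bounds sum geometrically over the stages. By duality, $\|z(t)\|_{H^{-1}}\le C\La^{-D-6}$. Interpolation with \eqref{boot} gives $\|z(t)\|_{L^2}\le C\La^{-D-2}$. On each stage, therefore,
\begin{equation}\label{gsmall}
\|\mathsf g\|_{L^2_{x,t}}\le C\La^{-D-1}.
\end{equation}
Lemma \ref{kato} now yields $\|z(t)\|_{H^{1/2}}\le C\La^{-D-1}$, which improves \eqref{boot} when $\nu_0$ is large.

The solution thus exists on $[0,t_m]$ and satisfies \eqref{boot} and \eqref{gsmall}. Let $m\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T'];L^{2p}(0,\pi))$ for each $T'<T$. The sources then converge in $L^2$. The limit solves \eqref{z}, obeys the same bounds, and satisfies $\mathsf ez=\mathcal S(\mathsf e\mathsf g)$.

\medskip
\noindent\emph{The boundary data.} Define $h=u_{\rm a}(0,\cdot)+z(0,\cdot)$ on $[0,T)$, and $h=0$ afterwards. By Proposition \ref{app}(iii) and interpolation, the part of $u_{\rm a}(0,\cdot)$ in stage $\nu$ has $H^{(1+s)/2}$ norm
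\[
\les(M/\La)^{(1-s)/2}\La^{Cs}.
\]
Since $M/\La=2^{-\nu(p-4)/2}$, this is summable for small $s>0$.

Next, $z$ is H\"older continuous of order $1/8$ in time with values in $H^{1/4}\subset L^4$. With Proposition \ref{app}(ii), this bounds $\mathsf e\mathsf g$ by $\La^C$ in $C^{1/8}_tL^2_x$ on each stage. Its restriction to the stage is therefore bounded by $\La^C$ in $H^{1/10}(\R;L^2)$. By interpolation with \eqref{gsmall}, this restriction is $O(\La^{-D})$ in $H^{s/2}(\R;L^2)$ for small $s>0$. Lemma \ref{kato}, applied to the stages from $\nu$ onward, gives
\[
\sup_x\|\mathsf ez(x,\cdot)\|_{H^{(1+s)/2}(t_\nu,T)}\le C\La_\nu^{-D}.
\]
Use a partition of unity adapted to the stages. Multiplication by its $\nu$th member and by $\bar{\mathsf e}$ costs a factor $\les\La_\nu$, so the resulting series converges.

Hence $h\in H^{(1+s_0)/2}(\R^+)$ for some $s_0>0$ independent of $\nu_0$. Both its norm and $T$ tend to zero as $\nu_0\to\infty$.

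\medskip
\noindent\emph{Regularity before $T$.} The last display shows that $z$ is locally bounded and lies in $H^{1/2}_{loc}((0,T);L^2(0,\pi))$. The source $\mathsf g$ is a locally Lipschitz function of $(t,z)$, so it lies in the same space. Sources separated in time from a given interval contribute a smooth function there, by the explicit Schr\"odinger kernel. Lemma \ref{kato} with $\gamma=\frac12$ thus gives $z(x,\cdot)\in H^1_{loc}(0,T)$, uniformly for $0\le x\le\pi$.

In particular, $h\in H^1_{loc}(0,T)$. The equation gives $z_{xx}\in L^2_{loc}((0,T);L^2(0,\pi))$, whence $u\in C((0,T);H^1(0,\pi))$. Take $t_{\nu_0+1}$ as the initial time and $\phi=u(\cdot,t_{\nu_0+1})$. Uniqueness in this class follows from Gronwall's inequality for the $L^2$ norm of the difference of two solutions.

Finally, in stage $\nu$ we have $\|u(\cdot,t)\|_{L^2}\ge2^{\nu/2}-1$ and $\nu=(T-t)^{-1}+O(1)$. This proves the theorem. $\Box$

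\section{Appendices}

\subsection{Appendix 1}

The following lemma justifies the Taylor expansions of Sections 3 and 4.

\medskip
\noindent{\bf Lemma A-1:} {\it Let $(\alpha,\delta)$ be admissible, and let $\mathcal F$ consist of all but at most $10N$ of the free labels.
\begin{itemize}
\item[(i)] The function $z\mapsto\E\,G(z+\sum_{q\in\mathcal F}\alpha_qE_{q1})$ is radial. In $C^N(|z|\le1)$ it differs by $o(1)$ from the Gaussian average of $G$ with variance $\sigma$. That average has Taylor series $\sum_m g^{(m)}(\sigma)|z|^{2m}/(m!)^2$.
\item[(ii)] There is a ball about $W$ in $\cX$, with radius independent of $\varepsilon$ and $\nu$, on which $\Pi F(U)$, $\cP$, $\nabla\cP$ and $\mathcal C$ are smooth. The same is true of the $\E_x$-averages of $F$ and its derivatives against powers of $E_0$. The bounds for their derivatives remain valid if the value and one argument are measured in $\|\cdot\|_{(1)}$. Taylor's formula in $w$ holds for the projections used in \eqref{exp1} and \eqref{exp2} as if $F$ were smooth.
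\end{itemize}}

\pf At least $n/20$ labels in $\mathcal F$ have $\alpha_q^2\ge1/(10n)$. Each $E_{q1}$ is the sum of two independent uniform points on a circle. Its characteristic function is the square of a Bessel function $J_0$, and is bounded by $(1+c|\zeta|^2)^{-1/2}$. The characteristic function of the sum in (i) is therefore bounded by $(1+c|\zeta|^2/n)^{-n/40}$.

By the central limit theorem and dominated convergence, the density of the sum approaches the Gaussian density in every fixed $C^m$. Its moments are uniformly bounded. Split $G$ into a compactly supported part and a smooth part of polynomial growth. The convergence in (i) follows for each part. The Taylor coefficients are given by the heat equation $\partial_\sigma=\partial_z\partial_{\bar z}$.

For (ii), write
\[
\bar E_0U=v+\sum_q\Phi_q(\theta_q-\br\cdot\theta,\varphi_q).
\]
The norm of $\cX$ controls each profile $\Phi_q$ in $H^N(\T^2)$. The arguments of the free profiles are independent of each other and of all remaining angles.

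For a label with $\alpha_q^2\ge1/(10n)$, every directional component of $\Phi_q$ is $C^3$-close to a Morse function $\sqrt2\alpha_q\cos(\theta+c)\sin\varphi$. By van der Corput's lemma \cite[Chapter VIII]{Ste}, its characteristic function is $O(\langle\zeta\rangle^{-1/2})$. For large $n$, the sum $\sum_{q\in\mathcal F}\Phi_q$ therefore has a compactly supported density that is bounded in $C^{10N}$.

Replace $G$ by a radial mollification, and differentiate any of the expressions in (ii). Split each increment into its components. Every term is an average of a derivative of $G$, multiplied by a bounded number of profiles, their derivatives, low components and copies of $w$. Average first over the free labels that occur neither in these factors nor in the projection. This convolves the derivative of $G$ with the density just described. The result is bounded independently of the mollification.

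The weights $m^{2N}$ in the norm of $\cX$ correspond to $N$ derivatives in a quintet angle other than $\theta_q$ and $\theta_k$. Such a derivative leaves $\eta_\pm$ fixed. Derivatives in $\eta$ correspond to derivatives in a bridge angle; they are among the operations that lower $N$. The resulting products of derivatives of profiles are estimated by the H\"older and Sobolev inequalities on $\T^2$. Low components enter pointwise in $x$, so one of them may be placed in $L^1$ and the others in $L^\infty$. Removing the mollification completes the proof. $\Box$

\subsection{Appendix 2}

\noindent{\bf Proof of Lemma \ref{res}:} Let $\mathcal V$ be the affine space defined by the linear relations in \eqref{quintet} and \eqref{bridge}.

\medskip
\noindent{\bf Claim:} {\it Suppose that $\Xi$ is affine and $\sum\gamma_q\xi_q^2-\Xi^2$ is constant on $\mathcal V$, with $\gamma$ real. Then either $\Xi$ is constant and $\gamma=0$, or $\Xi=m\xi_q$ and $\gamma=m^2\be_q$ for some $q$ and some $m\neq0$.}

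\medskip
Differentiate in the direction that increases $\xi_l,\xi_a,\xi_{a'}$ equally. This gives
\[
\gamma_l\xi_l+\gamma_a\xi_a+\gamma_{a'}\xi_{a'}=c\,\Xi
\]
for a constant $c$. The three functions on the left are linearly independent, since $j\ne0$. If $c=0$, their coefficients vanish.

If $c\ne0$, then $\Xi$ depends only on $\xi_l$ and $\varsigma$. Differentiate in the direction that increases $\xi_k,\xi_b,\xi_{b'}$ equally, compensating with one other quintet label if $k\in\cQ$. The same argument gives $\gamma_k=\gamma_b=\gamma_{b'}=0$.

Put $\xi_0=1$, and write $\Xi^2=\sum_{q\in S}\gamma_q\xi_q^2$ with nonzero coefficients and $S\subset\mathcal N\cup\{0\}$. We have shown that $S$ misses $\{l,a,a'\}$ or $\{k,b,b'\}$. Every linear relation among the $\xi_q$, $q\in S$, is therefore a combination of the quintet relation and just one of
\[
\xi_a+\xi_{a'}-2\xi_l-j\xi_0=0,\qquad \xi_b+\xi_{b'}-2\xi_k-j\xi_0=0 .
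\]
Let $e\le2$ be the dimension of the space of such relations. One nonzero relation involves at least four indices, and two independent ones involve at least six. Thus $|S|\ge2e+2$ if $e\ge1$.

On the other hand, a nondegenerate quadratic form on $\R^S$ has rank at least $|S|-2e$ on a subspace of codimension $e$. Since $\Xi^2$ has rank at most one, $|S|\le2e+1$. Hence $e=0$ and $|S|\le1$, which proves the Claim.

\medskip
For a character, write $\kappa=\beta_*K+\Xi$ with $\Xi$ affine. Resonance means that
\begin{equation}\label{resid}
(\gamma_*-\beta_*^2)K^2-2\beta_*K\Xi+\sum\gamma_q\xi_q^2-\Xi^2
\end{equation}
is constant on the variety. The polynomial $K$ is quadratic, with constant nonzero leading coefficient, in an unconstrained variable $X$. Take $X=\varsigma$ for $\bd_1$ and $\bd_3$, and $X=\xi_l$ for $\bd_2$. The coefficient of $X^4$ in \eqref{resid} gives $\gamma_*=\beta_*^2$. If $\beta_*\ne0$, the coefficients of $X^3$ and $X^2$ show that $\Xi$ is constant.

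In both cases, \eqref{resid} now has degree at most two. By the determinant form \eqref{det}, a polynomial of degree at most two that is constant on the variety equals $t\sum r_q\xi_q^2$ plus a constant on $\mathcal V$, for some real $t$. The Claim leaves three possibilities.
\begin{itemize}
\item $\beta_*=0$, $\Xi$ is constant and $\gamma=t\br$. These are the low characters, and $t$ is the charge.
\item $\beta_*=0$, $\Xi=m\xi_q$ and $\gamma=m^2\be_q+t\br$. Here $m$ is an integer, because $\xi_q$ has a coefficient $\pm1$ in the independent variables. Charge one forces $t=1-m^2$. This is type (a).
\item $\beta_*\ne0$, $\Xi$ is constant and $\gamma=(\beta_*\Xi/j)\bd+t\br$. Charge one forces $t=1-\beta_*^2$. If $|\beta_*|=1$, then $\Xi\in j\Z$, since $\bd$ has an entry $\pm1$. This is type (b). If $|\beta_*|\ge2$, it is type (c).
\end{itemize}
In each case, $\kappa$ and the charge determine $\gamma$ and $\gamma_*$. $\Box$

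\end{document}
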